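\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}

\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\un}{\mathbf{u}}
\newcommand{\prof}[2]{\langle #1,#2\rangle}
\newcommand{\err}{\mathtt{err}}
\newcommand{\cost}{\mathtt{cost}}

\title{The Exact Power of Randomization\\ for Obviously Strategyproof Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Obviously strategyproof (OSP) mechanisms are those whose incentives can be understood without contingent reasoning \citep{Li17}. For locating a facility on the line among $n$ agents, \citet{FV17} proved that the best approximation ratio of a deterministic OSP mechanism is $n-1$, unless the mechanism uses both money and monitoring.

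We determine the best ratio of randomized OSP mechanisms, for every $n$. With money and without monitoring it is exactly $\frac32-\frac1n$. Without money it is exactly $2-\frac2n$, whether or not monitoring is available. Thus payments alone, which do not help deterministic mechanisms, halve the loss of randomized ones. Our optimal mechanism is a lottery over deterministic OSP mechanisms, queries each agent once and is budget balanced. Our lower bounds hold even for mechanisms that are only OSP in expectation.
\end{abstract}

\section{Introduction}
A truthful mechanism delivers its guarantees only if the participants see that lying does not pay. \citet{Li17} made this requirement precise through the notion of Obviously Strategy-Proof (OSP) mechanisms: whenever an agent moves, the worst that can follow from her truthful move must be at least as good as the best that can follow from any other. It is then natural to ask how much solution quality the designer gives up by insisting on this property.

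\citet{FV17,FV21} studied the question for machine scheduling and facility location. Their lower bound of $2$ for deterministic scheduling on $n$ related machines was later raised to $\sqrt n$ by \citet{FMPV18} and to the tight value $n$ by \citet{FV23}. For facility location on the line, where the median is truthful and minimizes the social cost \citep{Mou80}, they proved a tight bound of $n-1$. This bound holds for mechanisms with money. It also holds for mechanisms without money that use \emph{monitoring} \citep{KMV15}, i.e., that make an agent bear any cost she has overstated. With money and monitoring together, the optimum can be implemented.

These facility location bounds concern deterministic mechanisms, as do the characterizations of OSP rules without money for single-peaked preferences \citep{BG17,AMN20}. Randomization is known to help OSP auctions \citep{RS25}, and it helps here too. Indeed, \emph{random dictatorship}, which places the facility at the position of a uniformly chosen agent, is clearly OSP and has ratio $2-\frac2n$ \citep{AFPT09}. To the best of our knowledge, no better randomized OSP mechanism without monitoring was known for this problem, and neither was any lower bound.

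\subsection{Our Contribution}
We give the tight randomized versions of both facility location bounds of \citet[Theorems 3 and 4]{FV17}.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let the agents' positions range over the real line or over any interval of positive length. The best approximation ratio of a randomized OSP mechanism for the facility location problem is exactly
\begin{itemize}
\item $\frac32-\frac1n$ with money and without monitoring;
\item $2-\frac2n$ without money, either with or without monitoring.
\end{itemize}
Both values are attained by universally OSP mechanisms, and neither can be improved by mechanisms that are OSP in expectation.
\end{theorem}

\noindent The best ratio is therefore known for every combination of the three tools. In the table, the first row and the last column are due to \citet{FV17}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc}
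 & neither & monitoring only & money only & both\\ \hline
deterministic & $n-1$ & $n-1$ & $n-1$ & $1$\\
randomized & $2-\frac2n$ & $2-\frac2n$ & $\frac32-\frac1n$ & $1$
\end{tabular}
\end{center}

Our mechanism (Section~\ref{sec:upper}) uses money to create indifference. An agent who is paid the coordinate of the facility is equally happy with every location to her right, so she can be satisfied by a lower bound on the location. Likewise, an agent who is charged the coordinate can be satisfied by an upper bound. We query the agents in random order and alternate between the two roles. The side of any given point on which the facility falls is then decided by a sequence of one-sided vetoes. Such sequences are the \emph{proto-dictatorships} that \citet{BG17} found for voting between two alternatives. Our payments let one of them run at all points of the line at once.

The lower bound with money (Section~\ref{sec:money}) adds up two OSP constraints of the first agent to reveal information, as in \citep{FV17}. The lower bound without money (Section~\ref{sec:nomoney}) takes more work. It starts from a deviation used by both \citet{FV17} and \citet{BG17}, in which an agent lies and everybody else happens to agree with her lie. For a randomized mechanism it is not enough to look at the first query, and we have to follow the whole execution. We show that the only way to improve on random dictatorship on an interval is to query that interval unevenly, and that no mechanism can do so at all scales. The proof uses a finite domain whose size does not depend on $n$, and it tolerates small payments. In particular, on the whole line no mechanism with bounded payments beats random dictatorship, even with monitoring.

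Finally, in Section~\ref{sec:hidden} we show that hiding past moves and coin tosses from the agents does not improve either ratio.

\section{Preliminaries}
\paragraph{Facility Location.}
There are $n\ge2$ agents. The \emph{type} of agent $i$ is her position $x_i$ in a domain $D\subseteq\real$. On a profile $\x\in D^n$, a mechanism $\M$ returns a location $f(\x)\in\real$ and pays $p_i(\x)\in\real$ to each agent $i$; these may be random. It is \emph{without money} if all payments are zero, and \emph{budget balanced} if they always sum to zero. The social cost of a location $z$ is $\cost(z,\x)=\sum_i|x_i-z|$. The mechanism is \emph{$\rho$-approximate} if $\E[\cost(f(\x),\x)]\le\rho\cdot\min_z\cost(z,\x)$ for all $\x$.

We write $\un_t$ for the profile in which everybody is at $t$, and $\prof{s}{t}_i$ for the profile in which $i$ is at $s$ and everybody else is at $t$. If $\rho$ is finite, then $f(\un_t)=t$ with probability one. We assume this in all lower bounds.

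\paragraph{Monitoring.}
Suppose that the agents act according to $\y$ and that the true type of $i$ is $t$. Her cost without monitoring is $c_i(t,\M(\y))=|t-f(\y)|-p_i(\y)$. With monitoring it is
\[
c_i(t,\M(\y))=\max\{|t-f(\y)|,\,|y_i-f(\y)|\}-p_i(\y).
\]
Monitoring only raises the cost of lies, so a lower bound proved with monitoring also holds without it.

\paragraph{Obvious Strategyproofness.}
An \emph{extensive-form mechanism} is a rooted tree. Each vertex $v$ has a set $D_1(v)\times\dots\times D_n(v)$ of \emph{compatible} profiles, which is $D^n$ at the root. There are three kinds of vertices.
\begin{itemize}
\item At a vertex $v$ of agent $i$, the sets $D_i(w)$ of the children $w$ partition $D_i(v)$, and the sets of the other agents are unchanged. Two profiles compatible with $v$ \emph{diverge} at $v$ if they are compatible with different children.
\item At a \emph{chance} vertex, a child is drawn from a given distribution, and all sets are unchanged.
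\item A leaf specifies a location and the payments.
\end{itemize}
Each profile defines a random path from the root, its \emph{run}, which ends in a leaf with probability one. We write $\E_v$ for the expectation over runs started at $v$. The mechanism is \emph{OSP in expectation} if, whenever $\x$ and $\y$ diverge at a vertex $v$ of agent $i$,
\begin{equation}\label{eq:osp}
\E_v[c_i(x_i,\M(\x))]\le \E_v[c_i(x_i,\M(\y))].
\end{equation}
We make the usual measurability assumptions, assume that the expectations in \eqref{eq:osp} are finite, and ignore events of probability zero. This is the notion of \citet{FV18} for games of perfect information; information sets are treated in Section~\ref{sec:hidden}.

Without chance vertices, \eqref{eq:osp} is the definition of a deterministic OSP mechanism. Simultaneous moves can be made sequential without creating new constraints. A mechanism is \emph{universally OSP} if it is a lottery over deterministic OSP mechanisms. It is then OSP in expectation, with a single chance vertex at the root.

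When we consider finitely many profiles together, we run them \emph{with the same coins}: all runs that visit a chance vertex continue to the same child. So if one run reaches $v$, then so do the runs of all profiles compatible with $v$, and $\E_v$ gives their conditional expectations.

\section{A Positive Result with Money}\label{sec:upper}
We call the following the \emph{alternating mechanism}.
\begin{enumerate}
\item Rename the agents $1,\dots,n$ in uniformly random order. Independently, draw $\sigma_1\in\{-1,+1\}$ uniformly, and let $\sigma_{i+1}=-\sigma_i$. Let $I_0=\real$.
\item For $i=1,\dots,n$, announce the closed interval $I_{i-1}$ and ask agent $i$ for her position $x_i$. Let $z_i$ be the point of $I_{i-1}$ closest to $x_i$, and let $I_i=\{z\in I_{i-1}\colon \sigma_i z\ge\sigma_i z_i\}$.
\item Place the facility at $f=z_n$. Pay $p_i=\sigma_i f$ to each agent $i$, except that $p_n=0$ when $n$ is odd.
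\end{enumerate}
For example, when $n=4$ and $\sigma_1=+1$ the location is $\max\{x_1,\min\{x_2,\max\{x_3,x_4\}\}\}$.

\begin{theorem}\label{thm:upper}
The alternating mechanism is universally OSP without monitoring, budget balanced, and $\left(\frac32-\frac1n\right)$-approximate.
\end{theorem}

The approximation guarantee comes from the following bound on the probability that a minority prevails.

\begin{lemma}\label{lem:minority}
Let $\theta\notin\{x_1,\dots,x_n\}$, and suppose that one side of $\theta$ contains exactly $k<n/2$ agents. The facility is placed on that side with probability at most $\frac{k(n-2)}{2n(n-2k)}$.
\end{lemma}
\begin{proof}
As long as $\theta$ is in the interior of $I_{i-1}$, the point $z_i$ is strictly on the same side of $\theta$ as $x_i$. If moreover $\sigma_i(x_i-\theta)>0$, then all of $I_i$ is on that side. Otherwise $\theta$ is in the interior of $I_i$. Hence the facility falls on the side of the first agent $i$ with $\sigma_i(x_i-\theta)>0$, or on the side of agent $n$ if there is no such agent.

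By symmetry, let the $k$ agents be on the right. Let $q(n,k)$ be the probability that $f>\theta$ given $\sigma_1=+1$, plus the same probability given $\sigma_1=-1$. We prove by induction on $k$ that
\begin{equation}\label{eq:q}
q(n,k)\le\frac kn\cdot\frac{n-2}{n-2k}.
\end{equation}
Clearly $q(n,0)=0$. Let $k\ge1$, so that $n\ge3$, and consider the first two agents.

Suppose that $\sigma_1=+1$. Then $f>\theta$ if the first agent is on the right, and $f<\theta$ if both are on the left. Suppose instead that $\sigma_1=-1$. Then $f<\theta$ if the first agent is on the left, and $f>\theta$ if both are on the right. For either sign, the remaining case has probability $\frac{k(n-k)}{n(n-1)}$. In that case one agent from each side has been used, and the process starts again with sign $\sigma_3=\sigma_1$. Therefore
\[
q(n,k)=\frac kn\left(1+\frac{k-1}{n-1}+\frac{n-k}{n-1}\,q(n-2,k-1)\right).
\]
The induction hypothesis gives $q(n-2,k-1)\le\frac{k-1}{n-2k}$. Since $n-2k\le n-1$ and $n-k\le n-1$, the expression in parentheses is at most $1+\frac{2(k-1)}{n-2k}=\frac{n-2}{n-2k}$. This proves \eqref{eq:q}, and the probability in the statement is $q(n,k)/2$.
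\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The payments cancel in consecutive pairs, so the budget is balanced.

Fix the order and the signs. Each agent moves once. It thus suffices to show that, after a truthful report of agent $i$, the final location minimizes her cost over $I_{i-1}$: any other report also leads to a location in $I_{i-1}$, and her payment depends only on the location. If $i=n$ and $n$ is odd, this holds by the definition of $z_n$. Otherwise assume by symmetry that $\sigma_i=+1$. Her cost for location $z$ is $|x_i-z|-z$, which is non-increasing in $z$ and constant for $z\ge x_i$. If $z_i\ge x_i$, then every point of $I_i$ minimizes this cost over $\real$. If $z_i<x_i$, then $z_i$ is the right endpoint of $I_{i-1}$ and $I_i=\{z_i\}$. Since $f\in I_i$, the claim follows in both cases.

For the approximation, let $k(\theta)$ be the number of agents on the less populated side of $\theta$. Every location $z$ satisfies
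\[
\cost(z,\x)=\int_{\real}\bigl|\{i\colon \theta\text{ lies between }x_i\text{ and }z\}\bigr|\,d\theta\ \ge\int_\real k(\theta)\,d\theta.
\]
Take $z=f$, fix $\theta\notin\{x_1,\dots,x_n\}$ and let $k=k(\theta)$. If $k=n/2$, the first integrand equals $k$. Otherwise, by Lemma~\ref{lem:minority}, its expectation is at most
\[
k+(n-2k)\cdot\frac{k(n-2)}{2n(n-2k)}=\left(\frac32-\frac1n\right)k.
\]
Integrating over $\theta$ completes the proof.
\end{proof}

Once the coins are fixed, adding a constant to an agent's payment does not affect her incentives. Hence, if $D=[a,b]$ and the designer cannot pay the agents, one can use $p_i=\sigma_i\left(f-\frac{a+b}2\right)-\frac{b-a}2$, which is a charge of at most $b-a$. A shift in the other direction makes every truthful agent's cost non-positive, which is voluntary participation in the sense of \citet{FV17}. Both variants give up budget balance.

For random dictatorship, a minority of $k\ge1$ agents prevails with probability $k/n$. The same computation gives $k+(n-2k)\frac kn\le\left(2-\frac2n\right)k$, which recovers its known ratio. Random dictatorship is universally OSP without money, since the only agent who moves obtains her favorite location. Both upper bounds of Theorem~\ref{thm:main} are thus established.

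\section{Lower Bounds}
Our lower bounds measure how far a single agent can pull the facility away from all the others. For $a<b$ in $D$, let
\[
\err(a,b)=\sum_{i=1}^n\E\Bigl[\,|f(\prof ba_i)-a|+|f(\prof ab_i)-b|\,\Bigr].
\]

\begin{obs}\label{obs:err}
Every $\rho$-approximate mechanism satisfies $\rho\ge1+\frac{n-2}{2n}\cdot\frac{\err(a,b)}{b-a}$.
\end{obs}
\begin{proof}
On $\prof ba_i$ the optimum is $b-a$, and a location $z$ has social cost $(n-1)|z-a|+|z-b|\ge(b-a)+(n-2)|z-a|$. A symmetric bound holds on $\prof ab_i$. Average over these $2n$ profiles.
\end{proof}

\subsection{Mechanisms with Money}\label{sec:money}
\begin{theorem}\label{thm:money}
If $|D|\ge2$, then every mechanism that is OSP in expectation without monitoring has approximation ratio at least $\frac32-\frac1n$.
\end{theorem}
\begin{proof}
Take $a<b$ in $D$, and run $\un_a$ and $\un_b$ with the same coins. Their outcomes differ, so they diverge at a random vertex $v$, of some agent $i$. The profiles $\x=\prof ba_i$ and $\y=\prof ab_i$ are also compatible with $v$ and diverge there. Write \eqref{eq:osp} for $(\x,\y)$ and for $(\y,\x)$, and add the two inequalities. The payments cancel, leaving
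\[
\E_v\bigl[|f(\x)-b|+|f(\y)-a|\bigr]\le\E_v\bigl[|f(\x)-a|+|f(\y)-b|\bigr].
\]
By the triangle inequality the two sides sum to at least $2(b-a)$. So the right-hand side is at least $b-a$. Averaging over $v$ gives $\err(a,b)\ge b-a$, and we conclude by Observation~\ref{obs:err}.
\end{proof}

\subsection{Mechanisms without Money}\label{sec:nomoney}
We prove a statement that also covers finite domains and small payments.

\begin{theorem}\label{thm:nomoney}
Let $m\ge2$ be an integer, $K=m^4$ and $N=m^K$. Suppose that $D$ contains an arithmetic progression with $N+1$ terms and difference $\delta>0$. Then every mechanism that is OSP in expectation with monitoring, and whose payments lie in $[-\delta/2,\delta/2]$, has approximation ratio at least $2-\frac2n-\frac{10}m$.
\end{theorem}

Letting $m\to\infty$ gives the lower bound $2-\frac2n$ for mechanisms without money on any interval. Since $\delta$ can be arbitrarily large when $D=\real$, the same bound holds on the whole line for mechanisms with bounded payments.

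After translating and rescaling, we may assume that the progression is $\{0,\dots,N\}$ and $\delta=1$. We run all profiles in $\{0,\dots,N\}^n$ with the same coins. For $\x$ compatible with $v$, let $d_i(\x\mid v)=\E_v|f(\x)-x_i|$. The incentive constraints enter the proof only through the next lemma.

\begin{lemma}\label{lem:ic}
\begin{enumerate}
\item[(a)] If $\x$ and $\un_s$ diverge at a vertex $v$ of agent $i$, then $d_i(\x\mid v)\le|x_i-s|+1$.
\item[(b)] If $\x$ and $\y$ are compatible with an arbitrary vertex $v$ and differ only in coordinate $i$, then $d_i(\x\mid v)\le d_i(\y\mid v)+|x_i-y_i|+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any two payments differ by at most $1$, and $\max\{|x_i-z|,|y_i-z|\}\le|y_i-z|+|x_i-y_i|$ for all $z$. So, whenever $\x$ and $\y$ diverge at a vertex $w$ of agent $i$, \eqref{eq:osp} gives
\begin{equation}\label{eq:lip}
d_i(\x\mid w)\le d_i(\y\mid w)+|x_i-y_i|+1.
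\end{equation}
Part (a) follows because $f(\un_s)=s$. For (b), run $\x$ and $\y$ from $v$, and let $w$ be their last common vertex. Either they diverge at $w$, which then belongs to $i$, or $w$ is a leaf, where \eqref{eq:lip} holds by the triangle inequality. Average \eqref{eq:lip} over $w$.
\end{proof}

For $0\le k\le K$, the \emph{windows} of level $k$ are the $m^k$ sets $\{hr,hr+1,\dots,(h+1)r\}$ with $r=m^{K-k}$ and $0\le h<m^k$. The \emph{edges} of a window are the $r$ pairs $\{t,t+1\}$ it contains. A window of level $k<K$ contains $m$ windows of level $k+1$, called its \emph{parts}, which partition its edges.

Let $\{t,t+1\}$ be an edge of a window $W$. The runs of $\un_t$ and $\un_{t+1}$ diverge at some vertex $v$, of some agent $i$. We call the edge \emph{$W$-private} if $W\subseteq D_j(v)$ for all $j\ne i$, that is, if no other agent has yet ruled out a type in $W$. A window $W$ of level less than $K$ is \emph{uneven} if at least a $1/m$ fraction of its edges are $W$-private, and yet one of its parts has no $W$-private edge. Both properties depend on the coins.

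We first find a window that is rarely uneven, by a standard energy increment argument.

\begin{lemma}\label{lem:energy}
Some window of level less than $K$ is uneven with probability at most $1/m$.
\end{lemma}
\begin{proof}
Fix the coins, and let $\mu(W)$ be the fraction of edges of $W$ that are $W$-private. Let $W_1,\dots,W_m$ be the parts of $W$, and let $\mu_h$ be the fraction of edges of $W_h$ that are $W$-private. The average of the $\mu_h$ is $\mu(W)$. Moreover $\mu(W_h)\ge\mu_h$, since a $W$-private edge of $W_h$ is $W_h$-private. Hence
\[
\frac1m\sum_{h=1}^m\mu(W_h)^2\ \ge\ \frac1m\sum_{h=1}^m\mu_h^2\ =\ \mu(W)^2+\frac1m\sum_{h=1}^m(\mu_h-\mu(W))^2 .
\]
If $W$ is uneven, the last term is at least $m^{-3}$. So, from level $k$ to level $k+1$, the average of $\mu(W)^2$ grows by at least $m^{-3}\beta_k$, where $\beta_k$ is the fraction of windows of level $k$ that are uneven. This average stays in $[0,1]$, and thus $\sum_{k<K}\beta_k\le m^3$. Taking expectations, some level $k<K$ has $\E[\beta_k]\le m^3/K=1/m$, and the lemma follows.
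\end{proof}

Next we show that on such a window the mechanism errs almost as much as random dictatorship, for which $\err(a,b)=2(b-a)$.

\begin{lemma}\label{lem:window}
Let $W=\{a,\dots,b\}$ be a window of level less than $K$, let $r=b-a$, and let $\pi$ be the probability that $W$ is uneven. Then $\err(a,b)\ge2r\left(1-\pi-\frac9m\right)$.
\end{lemma}
\begin{proof}
Say that agent $j$ is \emph{split} at one of her vertices $v$ if two types in $W\cap D_j(v)$ go to different children. All profiles in $W^n$ follow the same path until some agent is split, and this must happen because $\un_a$ and $\un_b$ diverge. Call this (random) agent $i$ the \emph{leader}, and let
\[
X=|f(\prof ba_i)-a|,\qquad Y=\sum_{j\ne i}|f(\prof ab_j)-b|.
\]
Define $X'$ and $Y'$ by exchanging $a$ and $b$, so that $\err(a,b)=\E[X+Y]+\E[X'+Y']$. Reflecting the line changes neither the leader nor the event that $W$ is uneven. It therefore suffices to prove that
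\begin{equation}\label{eq:goal}
\E[X+Y]\ge r(1-\pi)-9r/m.
\end{equation}
Note that $r/m$ is a positive integer.

Follow the run of $\un_b$. At a vertex $v$ of agent $j$, a type in $W\cap D_j(v)$ \emph{leaves} if it does not go to the same child as $b$. A vertex of the leader is a \emph{record}, of \emph{value} $c$, if no other agent has been split so far, $c$ is the largest type that leaves there, and $c$ exceeds all types that left earlier. The first split is a record. At a record of value $c$, the profiles $\un_c$ and $\un_{c+1}$ diverge, and the edge $\{c,c+1\}$ is $W$-private.

Stop at the first vertex $\tau$ that is either
\begin{enumerate}
\item[(A)] a record of value at least $b-r/m$, or
\item[(B)] a vertex at which an agent $j\ne i$ is split.
\end{enumerate}
We stop at the latest when $\un_{b-1}$ and $\un_b$ diverge. At every vertex $v$ up to and including $\tau$, we have $W\subseteq D_j(v)$ for all $j\neq i$.

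\medskip\noindent\emph{Case (A).} Let $c$ be the value of the record $\tau$. The profiles $\prof ba_i$ and $\un_c$ diverge at $\tau$. By Lemma~\ref{lem:ic}(a), $d_i(\prof ba_i\mid\tau)\le r/m+1$, and so
\begin{equation}\label{eq:A}
\E_\tau[X]\ge r-r/m-1.
\end{equation}

\medskip\noindent\emph{Case (B).} Let $c$ be the value of the last record before $\tau$. Then $c+1\le b-r/m$, and $D_i(\tau)$ contains $c+1,\dots,b$. Let
\[
q_a=d_i(\prof{c+1}a_i\mid\tau),\qquad q_b=d_i(\prof{c+1}b_i\mid\tau).
\]
By Lemma~\ref{lem:ic}(b), $d_i(\prof ba_i\mid\tau)\le q_a+b-c$. Hence
\begin{equation}\label{eq:X}
\E_\tau[X]\ge c-a-q_a.
\end{equation}

Let $s$ be the largest type of $j$ that leaves at $\tau$, and let $t=\max\{s,c\}+1\le b$. We claim that $t\le c+3+q_b$. This is clear if $s\le c$. If $s>c$, then $\un_s$ is compatible with $\tau$ and diverges there from $\prof{c+1}b_i$. Lemma~\ref{lem:ic}(a), applied to agent $j$, gives $\E_\tau|f(\prof{c+1}b_i)-b|\le b-s+1$. By the triangle inequality, $b-c-1\le q_b+b-s+1$, which proves the claim.

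The profile $\un_t$ is compatible with $\tau$ because $t>c$, and it diverges there from $\prof sb_j$ because $t>s$. Applying part (b) and then part (a) of Lemma~\ref{lem:ic},
\[
d_j(\prof ab_j\mid\tau)\le d_j(\prof sb_j\mid\tau)+s-a+1\le t-a+2.
\]
Thus $\E_\tau[Y]\ge b-t-2\ge b-c-5-q_b$. Together with \eqref{eq:X}, this yields
\begin{equation}\label{eq:B}
\E_\tau[X+Y]\ge r-5-(q_a+q_b).
\end{equation}

\medskip\noindent\emph{Case (B) with few records.} Let $\ell$ be the number of records up to $\tau$, and let $c_1<\dots<c_\ell$ be their values. For $h\le\ell$ let
\[
Q_h=|f(\prof{c_h+1}a_i)-(c_h+1)|+|f(\prof{c_h+1}b_i)-(c_h+1)|,
\]
and let $Q_h=0$ for $h>\ell$. Both profiles in $Q_h$ diverge from $\un_{c_h}$ at the $h$-th record. Whether a vertex is the $h$-th record is determined by that vertex and the path to it. We can therefore condition on this vertex and apply Lemma~\ref{lem:ic}(a) to each of the two terms, obtaining $\E[Q_h]\le4$.

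Let $G$ be the event that case (B) occurs with $\ell\le r/m$. This event is determined by $\tau$, and on it $q_a+q_b=\E_\tau[Q_\ell]$. Since all the $Q_h$ are non-negative,
\begin{equation}\label{eq:few}
\E[\mathbf 1_G\,(q_a+q_b)]=\E[\mathbf 1_G\,Q_\ell]\le\sum_{h=1}^{r/m}\E[Q_h]\le4r/m.
\end{equation}

\medskip\noindent\emph{Case (B) with many records.} Suppose that case (B) occurs with $\ell>r/m$. The records give more than $r/m$ edges that are $W$-private. Now take any edge $\{e,e+1\}$ of the last part $\{b-r/m,\dots,b\}$ of $W$. Both $\un_e$ and $\un_{e+1}$ are compatible with $\tau$, so they diverge at $\tau$ or below it. At $\tau$ the agent who moves is $j$, and $i$ has already ruled out a type in $W$. Below $\tau$, both $i$ and $j$ have done so. In either case the edge is not $W$-private. Hence $W$ is uneven, and so this case has probability at most $\pi$.

\medskip
In the last case we use $X+Y\ge0$. In the other cases we use \eqref{eq:A} and \eqref{eq:B}, where both $r/m+1$ and $5$ are at most $5r/m$. By \eqref{eq:few}, we get $\E[X+Y]\ge r(1-\pi)-5r/m-4r/m$, which is \eqref{eq:goal}.
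\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nomoney}]
Apply Lemma~\ref{lem:window} to the window given by Lemma~\ref{lem:energy}. Its endpoints satisfy $\err(a,b)\ge2(b-a)(1-10/m)$. By Observation~\ref{obs:err}, the approximation ratio is at least $1+\frac{n-2}n\left(1-\frac{10}m\right)\ge2-\frac2n-\frac{10}m$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Mechanisms that Hide Information}\label{sec:hidden}
Hiding past moves does not help deterministic OSP mechanisms \citep{BG17}, and hence does not help universally OSP ones. For OSP in expectation it might, since an agent would then average over coin tosses that she has not seen. We now rule this out in the model of \citet{FV18}.

In a \emph{mechanism with information sets}, the tree has finite depth $L$ and the vertices of each agent are partitioned into information sets. The action of an agent depends only on her type and on the current information set. We assume perfect recall: all vertices in an information set of $i$ are preceded by the same sequence of information sets and actions of $i$. We take the chance moves to be discrete, so that conditioning on an information set is elementary.

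Let $P_\x(J)$ be the probability that the run of $\x$ visits the information set $J$ of agent $i$. OSP in expectation requires that, if $P_\x(J)$ and $P_\y(J)$ are positive and $x_i$ and $y_i$ act differently at $J$, then
\begin{equation}\label{eq:hidden}
\E[c_i(x_i,\M(\x))\mid \x\text{ visits }J]\le\E[c_i(x_i,\M(\y))\mid \y\text{ visits }J].
\end{equation}

\begin{theorem}
Both lower bounds of Theorem~\ref{thm:main} hold for mechanisms with information sets that are OSP in expectation.
\end{theorem}
\begin{proof}
Consider first mechanisms with money, and fix $a<b$. Let $\mathcal J_i$ consist of the information sets $J$ of $i$ with $P_{\un_a}(J)>0$ and $P_{\un_b}(J)>0$ at which $a$ and $b$ act differently. By perfect recall, $a$ and $b$ act alike at all information sets of $i$ that precede such a $J$. Hence no run visits two members of $\mathcal J_i$. For the same reason, $\prof ba_i$ visits $J$ with probability $P_{\un_a}(J)$, and $\prof ab_i$ visits $J$ with probability $P_{\un_b}(J)$. Adding two instances of \eqref{eq:hidden} as in Theorem~\ref{thm:money}, the conditional expectations of $|f(\prof ba_i)-a|$ and $|f(\prof ab_i)-b|$, each given that its run visits $J$, sum to at least $b-a$. Therefore
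\[
\err(a,b)\ge(b-a)\sum_i\sum_{J\in\mathcal J_i}\min\{P_{\un_a}(J),P_{\un_b}(J)\}.
\]
Each minimum is at least the probability that $\un_a$ and $\un_b$, run with the same coins, diverge at a vertex of $J$. These probabilities sum to $1$, so Observation~\ref{obs:err} gives the bound $\frac32-\frac1n$.

Consider now mechanisms without money and with monitoring. Rescale so that $D$ contains $\{0,\dots,m^K\}$, and define windows as before, with $m\ge2$ and $K\ge1$ now arbitrary. Let $\lambda(W)$ be the depth of the first vertex $v(W)$ at which two of the profiles $\un_t$, $t\in W$, diverge. Every part $W'$ of $W$ has $\lambda(W')\ge\lambda(W)$; call it \emph{late} if the inequality is strict. A nested sequence of windows, one from each level, contains at most $L$ late parts. By averaging, there is a window $W=\{a,\dots,b\}$ of level less than $K$ whose expected number of late parts is at most $mL/K$. Let $r=b-a$.

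Call an information set $J$ of agent $i$ \emph{close} if some $s$ in the last part of $W$ has $P_{\un_s}(J)>0$ and acts differently from $b$ at $J$. Given that $\prof ba_i$ visits a close set $J$, \eqref{eq:hidden} with $\y=\un_s$ bounds the expected distance of the facility from $b$ by $r/m$. By perfect recall, whether $J$ is the first close set of $i$ on a run depends only on $J$. Summing over these first sets,
\[
\E|f(\prof ba_i)-a|\ge(r-r/m)\cdot\Pr[\prof ba_i\text{ visits a close set of }i].
\]
All profiles in $W^n$ visit $v(W)$, and this vertex lies in a close set unless the last part of $W$ is late. So the probabilities above, summed over $i$, are at least the probability that the last part is not late. Adding the symmetric bound for the first part gives $\err(a,b)\ge r(1-1/m)(2-mL/K)$. Apply Observation~\ref{obs:err}, and let first $K$ and then $m$ tend to infinity.
\end{proof}

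\section{Conclusions}
We have found the exact approximation ratio of randomized OSP mechanisms for facility location on the line. Deterministically, neither money nor monitoring is of any use alone. With randomization the two behave differently: monitoring alone is still useless, whereas money alone lowers the ratio from $2-\frac2n$ to $\frac32-\frac1n$. For $n\ge3$, optimality continues to require both.

Some questions remain. Our payments make an agent indifferent over a half-line, and it is not clear what can replace them in other spaces. Can an OSP mechanism with money beat random dictatorship on trees, or in the Euclidean plane? Also, the domain in Theorem~\ref{thm:nomoney} is very large. It would be interesting to know how fast the best ratio without money approaches $2-\frac2n$ as the number of equally spaced types grows.

\end{document}
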